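# Linear-space discrete Fréchet distance oracles for query curves of any constant size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronov, Farhana, Katz and Ramesh gave exact discrete Fréchet distance oracles with near-linear space and sublinear query time for planar query curves with at most four vertices. We remove both the bound of four and the restriction to the plane. For all fixed $k$ and $d$, a curve or geometric tree with $n$ vertices in $\mathbb R^d$ has a deterministic exact oracle of size $O(n)$ that answers $k$-vertex queries in time $O(n^{1-\delta})$, where $\delta=(dk)^{-O(\log k)}$. In the plane, with near-linear space, we obtain query times $O^*(n^{6/7})$ for five vertices and $O^*(n^{17/18})$ for six.

## 1. Introduction

Let $T$ be a tree whose $n$ vertices are points of $\mathbb R^d$, and let $\Pi_{uv}$ be its path from $u$ to $v$. An *exact oracle for $k$-vertex queries* receives $u$, $v$ and a curve $Q$ with at most $k$ vertices. It returns the discrete Fréchet distance $d_{\rm dF}(\Pi_{uv},Q)$. When $T$ is a path, this is an oracle for a curve and all its vertex-to-vertex subcurves.

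For constant $k$, dynamic programming answers a query in $O(n)$ time [8]. Aronov, Farhana, Katz and Ramesh [1] posed the challenge of achieving sublinear query time with near-linear space.

We work on the real RAM. Hidden constants may depend on $d$, $k$ and other fixed parameters. As in [1], $O^*(\cdot)$ hides factors subpolynomial in $n$.

### Previous results

The main theorem of [1] meets the challenge for $d=2$ and $k\le4$, with the bounds in the table below. To my knowledge, no exact oracle with near-linear space and query time $O(n^{1-\delta})$, $\delta>0$, was known for any $k\ge5$, even for a single planar curve.

One can cut the curve into blocks of length $b$ and tabulate all answers for each block. This uses $n\,b^{O(dk)}$ space and saves at most a factor $b$. With $n^{1+o(1)}$ space it therefore saves only a factor $n^{o(1)}$.

Other work on general $k$ concerns different settings.

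- Approximate oracles are given in [3, 6, 9].
- For the *continuous* distance, there are exact oracles of size $(kn)^{\mathrm{poly}(d,k)}$ [5], and of size $O(n\log n)$ when $d=1$ [4].
- The conditional lower bounds of [3, 11] require $k$ to grow with $n$.

### New results

**Theorem 1.** Fix $d\ge1$, $k\ge2$ and $0<\mu\le1/2$. Put
$$\ell=\lceil\log_2k\rceil,\qquad \varepsilon=\frac1{(d+2)\,(4d+4)^{\ell}\,2^{\ell(\ell+1)/2}}=(dk)^{-O(\log k)}.$$
Every $n$-vertex tree in $\mathbb R^d$ has a deterministic exact oracle for $k$-vertex queries with $O(n)$ space and $O(n^{1-\mu\varepsilon}\log n)$ worst-case query time. It can be built in $O(n^{1+\mu(d+1)2^\ell})$ time.

In particular, for every $\gamma>0$ one can have linear space, $O(n^{1+\gamma})$ preprocessing time and strongly sublinear query time simultaneously.

A second construction has a worse asymptotic dependence on $k$, but much better exponents for small $k$.

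**Theorem 2.** Let $\delta_3=1$, $\delta_4=1/2$, and $\delta_k=\delta_{k-2}/(2k-3)$ for $k\ge5$. For fixed $k\ge5$, every $n$-vertex tree in the plane has an exact oracle for $k$-vertex queries with $O^*(n)$ space, polynomial preprocessing time and $O^*(n^{1-\delta_k})$ query time.

| Query size | Dimension | Space | Query time | Source |
|---|---|---|---|---|
| $k\le2$ | 2 | $O(n\log n)$ | $O(\log^3n)$ | [1] |
| $k=3$ | 2 | $O(n\log n)$ | $O(\log^4n)$ | [1] |
| $k=4$ | 2 | $O^*(n)$ | $O^*(n^{1/2})$ | [1] |
| $k=5$ | 2 | $O^*(n)$ | $O^*(n^{6/7})$ | Theorem 2 |
| $k=6$ | 2 | $O^*(n)$ | $O^*(n^{17/18})$ | Theorem 2 |
| any fixed $k$ | any fixed $d$ | $O(n)$ | $O(n^{1-(dk)^{-O(\log k)}})$ | Theorem 1 |

For $k\le4$ in the plane, the oracles of [1] remain faster and are built in near-linear time. I do not claim that the new exponents are optimal. Section 6 gives evidence that the exponent must deteriorate with $k$.

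### Method

Theorem 1 rests on a lemma that doubles the supported query size. Cut the curve into blocks. In any matching, at most one block advances through more than half of the query, and all other blocks can be handled recursively.

To avoid trying every block as the exceptional one, we store a few *negative* queries. Each occupies $O(1)$ words. Running it again at query time recovers a long list of partial matchings that must be impossible.

The greedy choice of negative queries is inspired by the list of all-zero submatrices that Larsen and Williams [13] use for Boolean matrix–vector multiplication. The use of heavy paths, and of sampling to pass from decision to optimization, follows [1].

## 2. Preliminaries

### Geometric tools

Put $e=d+1$. A *ball* is a set $\{p\in\mathbb R^d:\|p\|^2\le w\cdot p+c\}$ with $(w,c)\in\mathbb R^e$. This is a closed Euclidean ball, possibly a single point or empty. Its *trace* on a list of points is the set of indices of the points it contains. Repeated points are allowed.

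We use three standard facts.

**Fact A** [7]. Balls have $O(m^e)$ distinct traces on $m$ points. One ball for each trace can be listed in $O(m^{e+1})$ time.

Indeed, the trace is constant on each face of an arrangement of $m$ hyperplanes in $(w,c)$-space.

**Fact B** [14]. From $m$ points one can deterministically build, in $O(m\log m)$ time, a structure of size $O(m)$ for the following task. Given two regions, each an open or closed ball or the complement of one, report the points in their intersection. The time is $O(m^{1-1/(e+1)}+\text{output size})$.

This follows by lifting $p$ to $(p,\|p\|^2)$ and using a partition tree in $\mathbb R^e$. We have weakened the usual bound $m^{1-1/e}\log^{O(1)}m$ for convenience.

**Fact C** [2, Chapters 7 and 13]. For fixed $D$, any $s$ polynomials of bounded degree in $D$ real variables realize $O(s^D)$ sign vectors. These can be listed in polynomial time.

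We also need a simple form of the nets of Haussler and Welzl [12].

**Lemma 3.** Given $m\ge2$ points and $r\ge1$, one can compute in $O(m^{2e+1})$ time a subset $S$ of size $O(r\log m)$ with the following property. For any balls $B,B'$, if $B\setminus B'$ contains no point of $S$, then it contains at most $m/r$ of the points. We call $S$ a *$(1/r)$-net*.

*Proof.* By Fact A, differences of two balls have $O(m^{2e})$ traces. Consider those with more than $m/r$ elements. By averaging, some point lies in at least a $1/r$ fraction of the ones not yet hit. Add it to $S$ and repeat. This ends after $O(r\log m)$ rounds. Maintaining a counter for each point gives the time bound. ∎

### Matchings and links

Let $P=(p_0,\dots,p_m)$. A *query of span $h$* is a tuple $H=(H_0,\dots,H_h)$ of balls. The cell $(i,j)$, in column $i$ and row $j$, is *free* if $p_i\in H_j$. A *free path* is a sequence of free cells with steps $(1,0)$, $(0,1)$ or $(1,1)$.

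We say that $H$ *matches* $P$ if there is a free path from $(0,0)$ to $(m,h)$. Otherwise $H$ is *negative*. By definition, $d_{\rm dF}(P,Q)\le\rho$ exactly when the balls of radius $\rho$ around the vertices of $Q$ match $P$.

Dynamic programming decides matching in $O(m+1)$ time. Repeating the last ball does not change the answer, so queries can be padded to a larger span. Reversing both $P$ and $H$ does not change the answer either.

Choose indices $0=i_0\le i_1\le\dots\le i_N=m$ and cut $P$ into *blocks* $P_t=P[i_{t-1}..i_t]$. Consecutive blocks share an endpoint.

A *link* is a triple $(t,j,j')$ with $1\le t\le N$ and $0\le j\le j'\le h$. We view it as an arc from node $\langle t-1,j\rangle$ to node $\langle t,j'\rangle$, and its *span* is $j'-j$. The link is *open for $H$* if $(H_j,\dots,H_{j'})$ matches $P_t$, and *closed* otherwise. The *source* is $\langle0,0\rangle$ and the *sink* is $\langle N,h\rangle$.

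**Lemma 4.** $H$ matches $P$ if and only if there is a source–sink path of open links.

*Proof.* A free path from $(0,0)$ to $(m,h)$ visits every column. Choose any cells $(i_t,j_t)$ on it, in order, with $j_0=0$ and $j_N=h$. The portions between these cells show that the links $(t,j_{t-1},j_t)$ are open. Conversely, the free paths witnessing consecutive open links share their end cells and can be concatenated. ∎

There are at most $(h+1)^2N=O(N)$ links, so reachability in this graph takes $O(N)$ time.

## 3. Doubling the query size

An *$(h,\alpha)$-scheme* is a deterministic construction with the following guarantees for every curve with $m\ge1$ edges:

- it builds a structure of size $O(m)$ in $O(m^{e(h+1)+1})$ time;
- the structure decides in $O(m^{1-\alpha})$ time whether a query of span at most $h$ matches the whole curve.

There is a $(0,1/(e+1))$-scheme. A single ball matches the curve exactly when no vertex lies outside it. Test this with Fact B, stopping as soon as a point is reported or the time bound for an empty output is exceeded.

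**Lemma 5 (doubling).** Suppose there is a $(g,\alpha)$-scheme with $0<\alpha\le1$. Put $h=2g+1$ and $D=e(h+1)$. Then there is an $(h,\alpha/(4D))$-scheme.

*Proof.* Let $P$ have $m\ge2$ edges, and pad all queries to span $h$. Note that $D\ge2e\ge4$. Set
$$b=\lceil m^{1/(2D)}\rceil,\qquad x=m^{\alpha/(4D)},\qquad r=bx.$$
Then
$$b^\alpha\ge x^2,\qquad r\ge x^2,\qquad m^{1/(e+1)}\ge x^2,\qquad r=O(m^{3/(4D)}).\tag{1}$$
We must achieve query time $O(m/x)$.

Cut $P$ into $N=\lceil m/b\rceil=O(m/b)$ blocks, each with between $1$ and $b$ edges. Build the $(g,\alpha)$-structure on each block. On all vertices of $P$, build the structure of Fact B and a $(1/r)$-net $S$.

**Critical links.** Call a link *short* if its span is at most $g$, and *long* otherwise. The spans along a source–sink path sum to $2g+1$. Hence such a path contains at most one long link.

A long link is *critical for $H$* if the source reaches its tail, and its head reaches the sink, using only short links open for $H$. The link itself may be open or closed. Let $C(H)$ be the set of critical links. Lemma 4 gives:

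> **(∗)** $H$ matches $P$ if and only if there is a source–sink path of open short links, or some link of $C(H)$ is open for $H$.

The block structures determine which short links are open. Two graph searches then give $C(H)$. This takes $O(Nb^{1-\alpha})=O(m/x^2)$ time.

**Classes of queries.** The *signature* of $H$ is the tuple of traces of $H_0,\dots,H_h$ on $S$. Queries with the same signature form a *class*. By Fact A and (1), the number of classes is
$$O\big((r\log m)^D\big)=O(m^{3/4}\log^Dm).\tag{2}$$

Choose a *reference query* $R$ in each class. Let $H$ belong to the class of $R$. Call a block *clean for $H$* if $H_j$ and $R_j$ have the same trace on it for every $j$, and *dirty* otherwise. A link in a clean block is open for $H$ if and only if it is open for $R$.

Neither $H_j\setminus R_j$ nor $R_j\setminus H_j$ contains a point of $S$, so each contains at most $(m+1)/r$ vertices. A vertex lies in at most two blocks. Thus only $O(m/r)$ blocks are dirty. By Fact B and (1), they can be listed in time
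$$O(m^{1-1/(e+1)}+m/r)=O(m/x^2).$$

Let $K(H)$ be the set of links of $C(H)$ that lie in blocks clean for $H$. We have shown that, given $H$ and $R$, the set $K(H)$ can be computed in $O(m/x^2)$ time.

**Stored negative queries.** Process each class as follows. Start with an empty list and with $U=\emptyset$. While the class contains a negative query $W$ with $|K(W)\setminus U|>N/x$, append $W$ to the list and replace $U$ by $U\cup K(W)$.

Each round adds more than $N/x$ of the $O(N)$ links to $U$. The list therefore has length $O(x)$. The final set $U$ has two properties.

- **(U1)** Every link of $U$ is closed for $R$. Indeed, such a link lies in $K(W)$ for a negative query $W$. It is closed for $W$ by (∗), and its block is clean for $W$.
- **(U2)** Every negative query $W$ of the class satisfies $|K(W)\setminus U|\le N/x$. This is the stopping condition.

The *record* of the class consists of $R$ and the list. **The set $U$ is not stored.** The records are sorted by signature, but the signatures are not stored either.

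**Answering a query $H$.**

1. Find the record of the class of $H$ by binary search, recomputing the signature of each reference query inspected.
2. Accept if there is a source–sink path of open short links. Otherwise compute $C(H)$ and $K(H)$.
3. Reconstruct $U$, as an array indexed by links, by computing $K(W)$ for every $W$ in the list.
4. Accept if $|K(H)\setminus U|>N/x$.
5. Test each link of $C(H)\setminus(K(H)\cap U)$ by dynamic programming on its block. Accept if one is open, and reject otherwise.

**Correctness.** Acceptance in Step 2 or Step 5 is correct by (∗). Acceptance in Step 4 is correct by (U2).

Suppose the algorithm rejects. Every untested critical link lies in $K(H)\cap U$. It is closed for $R$ by (U1), and its block is clean for $H$, so it is closed for $H$. Thus all critical links are closed, and there is no source–sink path of open short links. By (∗), $H$ is negative.

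**Query time.** Step 1 takes $O(r\log^2m)=O(m^{3/16}\log^2m)$ time. This is $O(m/x)$ because $x\le m^{1/16}$. Steps 2–4 take $O(x\cdot m/x^2)=O(m/x)$ time. Step 5 tests at most $N/x$ links in clean blocks and $O(m/r)$ links in dirty blocks. It costs
$$O\big(b\,(N/x+m/r)\big)=O(m/x).$$

**Space.** The curve, the block structures, the reporting structure and $S$ occupy $O(m)$ space. Each record occupies $O(x)$ words. By (2), all records together occupy $O(m^{13/16}\log^Dm)=O(m)$ words.

**Preprocessing.** The signature of a query, and which links are open and which blocks are clean for it, depend only on the traces of its balls on $P$. It therefore suffices to consider the $O(m^D)$ representative queries supplied by Fact A.

Group these by signature using radix sort. For each representative $W$, dynamic programming decides whether $W$ is negative and computes $K(W)$ in $O(m)$ time. One pass through each class implements the greedy procedure, because $U$ only grows. The total is $O(m^{D+1})$. This also covers the construction of the net, the reporting structure and the block structures. ∎

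Start from the $(0,1/(e+1))$-scheme and apply Lemma 5 a total of $\ell$ times. The $i$-th application has $h+1=2^i$ and divides the second parameter by $4e\,2^i$. This proves:

**Corollary 6.** For every fixed $\ell$ there is a $(2^\ell-1,\varepsilon)$-scheme with $1/\varepsilon=(e+1)(4e)^\ell\,2^{\ell(\ell+1)/2}$.

## 4. Trees and exact distances

The next lemma is a deterministic version of the sampling search in [1].

**Lemma 7.** Given $n$ points and $2\le M\le n$, one can build in $O(nM^{2e})$ time a structure of size $O(n)$ for the following task. We are given $q_1,\dots,q_k$ and a procedure that tests whether $\lambda\ge\lambda^*$. The unknown $\lambda^*$ is the squared distance between some $q_j$ and some stored point. Then $\lambda^*$ can be found with $O(\log n)$ tests and $O(nM^{-1/(e+1)}\log n)$ additional time.

*Proof.* Split the points into $O(n/M)$ groups of size at most $M$. For each group, build the structure of Fact B and a $(1/\sqrt M)$-net. The union $S$ of the nets has size $O(n\log M/\sqrt M)$. This is $O(nM^{-1/(e+1)})$ because $e\ge2$.

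Sort the squared distances between the $q_j$ and $S$, and add the sentinels $-1$ and $+\infty$. Binary search finds consecutive distinct values $\lambda^-<\lambda^*\le\lambda^+$.

For each $j$, the shell $\{p:\lambda^-<\|p-q_j\|^2<\lambda^+\}$ contains no point of $S$. On the finitely many stored points, it agrees with a difference of two closed balls. It therefore contains at most $\sqrt M$ points of each group. Fact B reports all these points in $O(nM^{-1/(e+1)})$ total time.

Now $\lambda^*$ is either $\lambda^+$ or one of the reported squared distances. Sort these and perform a second binary search. ∎

**Proof of Theorem 1.** Decompose $T$ into heavy paths [15]. These are vertex-disjoint, and each $\Pi_{uv}$ is a concatenation of $O(\log n)$ subpaths of heavy paths and $O(\log n)$ other edges. The decomposition takes linear time and space, and the pieces of $\Pi_{uv}$ can be found in $O(\log n)$ time.

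Let $M=\lceil n^\mu\rceil$. Cut each heavy path into *chunks* of exactly $M$ edges and a remainder of fewer than $M$ edges. There are at most $n/M$ chunks. Build the structure of Corollary 6 on each chunk, and the structure of Lemma 7 on the vertices of $T$. The space is $O(n)$. The preprocessing time is $O(nM^{e2^\ell})=O(n^{1+\mu e2^\ell})$.

The case $u=v$ is trivial. Otherwise $\Pi_{uv}$ is a concatenation of at most $n/M$ chunks, some reversed, and $O(M\log n)$ single edges. Use these pieces as the blocks in Lemma 4. Every link has span at most $k-1\le2^\ell-1$. It can therefore be tested in $O(M^{1-\varepsilon})$ time on a chunk and in $O(1)$ time on an edge. Hence we can decide whether $d_{\rm dF}(\Pi_{uv},Q)^2\le\lambda$ in time
$$O(nM^{-\varepsilon}+M\log n)=O(n^{1-\mu\varepsilon}).$$

The distance is attained by a vertex of $Q$ and a vertex of $T$. Since $\varepsilon\le1/(e+1)$, Lemma 7 finds it in $O(n^{1-\mu\varepsilon}\log n)$ time. ∎

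**Remark.** The decision procedure allows balls of different radii. Add a ball containing all of $T$ at each end of a query. The extended query matches $\Pi_{uv}$ exactly when the original matches some subpath of $\Pi_{uv}$. So the structure for $k+2$ also computes the minimum distance from $Q$ to any vertex-to-vertex subpath of $\Pi_{uv}$.

## 5. Better exponents for short planar queries

We prove the following statement for every $k\ge3$.

> **$(\mathcal S_k)$** A planar curve $P$ with $n$ vertices can be preprocessed in polynomial time into a structure of size $O^*(n)$. Given at most $k$ congruent disks and a subcurve with $L\ge1$ edges, the structure decides in $O^*(L^{1-\delta_k})$ time whether the disks match the subcurve.

The decision structures of [1, Section 4] have size $O^*(n)$. Their query time is $O(\log^2n)$ for $k\le3$ and $O^*(\sqrt n)$ for $k=4$. Build them on every dyadic subcurve. Any subcurve splits into $O(\log n)$ dyadic ones, so Lemma 4 gives $(\mathcal S_3)$ and $(\mathcal S_4)$.

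The sequence $\delta_k$ is nonincreasing. This holds up to $\delta_5=1/7$, and for $k\ge6$ induction gives
$$\delta_k=\frac{\delta_{k-2}}{2k-3}\le\frac{\delta_{k-3}}{2k-5}=\delta_{k-1}.$$

**Lemma 8.** For $k\ge5$, statements $(\mathcal S_{k-2})$ and $(\mathcal S_{k-1})$ imply $(\mathcal S_k)$.

*Proof.* Put $h=k-1\ge4$ and $D=2k-3$. A *core* is a free path whose first cell is in row $1$, whose last cell is in row $h-1$, and whose other cells are in rows $2,\dots,h-2$. Every matching path contains a core, namely its portion from its last cell in row $1$ to its first cell in row $h-1$.

Cores depend only on the *inner tuple* $(H_1,\dots,H_{h-1})$. This tuple consists of $k-2$ congruent disks, so it has $D$ real parameters.

**The structure.** Build the structures of $(\mathcal S_{k-2})$ and $(\mathcal S_{k-1})$. For every dyadic interval $I$ of indices, of size $m$ say, also build the structure of Fact B and an $m^{-1/D}$-net $S_I$ on its vertices.

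The *signature* of an inner tuple is now its tuple of traces on $S_I$. It is determined by the signs of $(k-2)|S_I|$ quadratic polynomials in $D$ variables. By Fact C there are $O(m\log^Dn)$ signatures.

For each signature realized by an inner tuple with no core inside the columns $I$, store one such tuple $R$. Sort these records and search them as in Lemma 5. The total space is $O^*(n)$.

To find the records in polynomial time, apply Fact C to all vertices of $I$. This lists the possible tuples of traces on $I$, and each can be tested for a core by dynamic programming. Only the traces of $R$ on $I$ matter, so we may represent $R$ by any balls with those traces, obtained from Fact A.

**The query.** Let the subcurve be $P[s..f]$. Reject unless $p_s\in H_0$ and $p_f\in H_h$. Let $a\le f$ be maximal with $p_s,\dots,p_a\in H_0$. Let $z\ge s$ be minimal with $p_z,\dots,p_f\in H_h$. Find both by binary search with one-disk queries.

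1. Accept if $a<f$ and $(H_1,\dots,H_h)$ matches $P[a+1..f]$. Also accept if $z>s$ and $(H_0,\dots,H_{h-1})$ matches $P[s..z-1]$.
2. *Mark* the columns $a$ and $z$. If $z\le a$, partition $[z,a]$ into $O(\log n)$ dyadic intervals. For each such interval $I$:
   - mark its two end columns;
   - look up the signature of the inner tuple, and accept if it has no record;
   - otherwise, with $R$ the stored tuple, mark every $i\in I$ such that $p_i\in H_j\setminus R_j$ for some $1\le j\le h-1$.
3. Cut $P[s..f]$ at every index of $[s,f]$ within distance $1$ of a marked column. A cut at $s$ or $f$ creates a one-vertex block. Accept if there is a source–sink path of open links, each of span at most $h-2$. Otherwise reject.

**Acceptance is correct.** In Step 1, the matching extends along row $0$ or row $h$.

If Step 2 finds no record, the query has a core whose columns $[c,c']$ lie in $[z,a]$. Follow row $0$ from $s$ to $c$, step up, follow the core, step up, and follow row $h$ from $c'$ to $f$. This is a matching path.

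In Step 3, acceptance is correct by Lemma 4.

**Every matching query is accepted.** Let $\pi$ be a matching path whose core occupies the columns $[c,c']$. Suppose Steps 1 and 2 do not accept.

The path $\pi$ enters row $1$ in a column at most $a+1$ and stays in that row until column $c$. If $c>a$, it passes through $(a+1,1)$, and Step 1 would have accepted. Hence $c\le a$. Symmetrically, $c'\ge z$.

We claim that the core meets a marked column. Suppose it does not. Since $a$ and $z$ are marked, we get $z<c\le c'<a$. Since the ends of the dyadic intervals are marked, the core lies inside one interval $I$. Its cells are free for $H$ and lie in unmarked columns, so they are free for the stored tuple $R$. But $R$ has no core inside $I$. This proves the claim.

Every cell of the core lies in rows $2,\dots,h-2$ or is adjacent on $\pi$ to such a cell. So $\pi$ contains a cell $(i,j)$ with $2\le j\le h-2$ in a column $i$ where Step 3 cuts. Choose this cell when splitting $\pi$ as in the proof of Lemma 4. All earlier links use rows in $[0,j]$, and all later links use rows in $[j,h]$. Each therefore has span at most $h-2$, and Step 3 accepts.

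**Time.** Step 1 costs $O^*(L^{1-\delta_{k-1}})$.

In Step 2, the net property shows that an interval of size $m$ contributes $O(m^{1-1/D})$ marks. Fact B finds them in $O(m^{3/4}+m^{1-1/D})$ time, and the lookup costs $O^*(m^{1/D})$. Since $D\ge7$, Step 2 takes $O^*(L^{1-1/D})$ time.

Step 3 thus has $X=O^*(L^{1-1/D})$ blocks, whose lengths $L_t$ sum to $L$. Each link to be tested involves at most $h-1=k-2$ disks. Write $\delta=\delta_{k-2}$. By $(\mathcal S_{k-2})$ and concavity, the cost is
$$O^*\Big(X+\sum_{t:\,L_t\ge1}L_t^{1-\delta}\Big)=O^*\big(X+X^{\delta}L^{1-\delta}\big)=O^*\big(L^{1-\delta/D}\big)=O^*\big(L^{1-\delta_k}\big).$$
This also bounds the other two steps. ∎

**Proof of Theorem 2.** Build the structure of $(\mathcal S_k)$ on each heavy path of $T$. Apply Lemma 4 to the $O(\log n)$ pieces of $\Pi_{uv}$. This answers a decision query in $O^*(n^{1-\delta_k})$ time. Lemma 7 with $M=n$ finds the exact distance using $O(\log n)$ decisions and $O(n^{3/4}\log n)$ additional time. Since $1-\delta_k\ge6/7$, the bound follows. ∎

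## 6. The dependence on $k$

In the *$g$-set disjointness problem*, we preprocess nonempty sets $A_1,\dots,A_m$ of total size $n$. A query asks whether $g$ specified sets have a common element. The best linear-space query time I know is about $n^{1-1/g}$; see [10].

**Proposition 9.** For fixed $g\ge2$, this problem reduces to one distance query with $2g+1$ vertices on a planar curve with $O(n)$ vertices.

*Proof.* Choose distinct points $v_\#$ and $v_{i,\sigma}$ on the unit circle, for $1\le i\le g$ and $1\le\sigma\le m$. For each element $y$, form a word by listing, for $i=1,\dots,g$ in turn, all $v_{i,\sigma}$ with $y\in A_\sigma$. Let $P$ be the concatenation of these words, separated by copies of $v_\#$.

Let $\eta=\frac14\min_{i,\sigma}\|v_{i,\sigma}-v_\#\|^2$ and $w=-(1+\eta)v_\#$. Every unit vector $v$ satisfies
$$\|v-w\|^2=(2+\eta)^2-(1+\eta)\|v-v_\#\|^2.$$
So the disk of radius $2$ around $w$ contains all chosen points except $v_\#$. The disk of radius $2$ around $3v_{i,\sigma}$ contains only $v_{i,\sigma}$. The disk of radius $2$ around the origin contains all of them. For a query $(\sigma_1,\dots,\sigma_g)$, take
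$$Q=(0,\ 3v_{1,\sigma_1},\ w,\ 3v_{2,\sigma_2},\ w,\ \dots,\ w,\ 3v_{g,\sigma_g},\ 0).$$

Suppose $d_{\rm dF}(P,Q)\le2$. The portion of a matching path strictly between the first and last rows avoids $v_\#$, so it stays within the word of one element $y$. It visits every $v_{i,\sigma_i}$, so $y$ lies in every $A_{\sigma_i}$.

Conversely, the word of a common element contains $v_{1,\sigma_1},\dots,v_{g,\sigma_g}$ in this order. Taking two vertical steps at each of these occurrences, and horizontal steps elsewhere, gives a matching path. ∎

Thus a linear-space oracle with query time $n^{1-\omega(1/k)}$ would improve that bound for set disjointness for large $g$. This is a reduction, not an unconditional lower bound.

Two questions remain open. Can the saving $k^{-O(\log k)}$ in the planar exponent be raised to $1/\mathrm{poly}(k)$? And is strongly sublinear query time possible for $k\ge5$ with $n^{1+o(1)}$ preprocessing time?
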